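\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\col}{{:}}
\newcommand{\bl}{\bar\lambda}
\DeclareMathOperator{\conv}{conv}

\title{\bf Exact Viterbi Decoding of Hidden Markov Models in Polylogarithmic Time per Segment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Viterbi algorithm finds the most likely state sequence of a hidden Markov model in time linear in the number $n$ of observations, even if that sequence has very few segments. The QATS procedure of M\"osching, Li and Munk needs only logarithmic time per segment once cumulative sums are stored, but its output is approximate and has no guarantee on noisy data.

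We show that exactness can be had at almost the same speed. The data are stored once, in near-linear time and before the parameters are chosen. The exact Viterbi path is then computed in expected time $\OO(s\log^2 n)$, where $s$ is the expected number of segments and the number of states is fixed. For one-parameter exponential families and transition probabilities of comparable size, this bound is uniform in the signal-to-noise ratio and tolerates misspecification. It also has a worst-case version, which counts segments at a reduced switching cost. For separated emission laws, we extend the result to Lipschitz parametric families and to all irreducible transition matrices with small exit probabilities. Two lower bounds show that cumulative sums alone do not suffice for exact decoding, and that the reduced cost in the worst-case bound is needed unless the Strong Exponential Time Hypothesis fails.
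\end{abstract}

\section{Introduction}

A hidden Markov model (HMM) is given by a Markov chain $X=(X_t)$ on $\{1,\ldots,m\}$, $m\ge2$, with initial law $\pi$ and transition matrix $(p_{ij})$, and by densities $f_1,\ldots,f_m$ with respect to a measure $\mu$. Given $X$, the observations $Y_t$ are independent with densities $f_{X_t}$. Decoding is the task of estimating $X$ from data $y_1,\ldots,y_n$. In ion channel recordings and in genomics, $n$ is very large, $m$ is small, and the state changes rarely. The answer is then far shorter than the data, and one would like the cost of decoding to follow the length of the answer.

The data have to be read once. If that pass may depend on the model, it can simply compute and store the answer. We therefore ask for a pass that does \emph{not} depend on the parameters. This matches practice, where one record is decoded under many parameter values during training, tuning and sensitivity analysis.

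We write $a\col b=\{a,\ldots,b\}$ and $(a,b]=(a+1)\col b$. A \emph{segment} of a path $x$ is a maximal interval on which $x$ is constant, and $x$ \emph{switches at} $\tau$ if $x_\tau\ne x_{\tau+1}$. Paths are reported as lists of segments. Models are homogeneous in time, all $f_j$ and $p_{jj}$ are positive, and $n\ge8$. Arithmetic operations, logarithms and evaluations of densities have unit cost.

\subsection{Exact computation of the Viterbi path}

A \emph{Viterbi path} is a maximizer of $\Lambda_n$, where
\[
\Lambda_t(x):=\pi_{x_1}f_{x_1}(y_1)\prod_{u=2}^t p_{x_{u-1}x_u}f_{x_u}(y_u).
\]
Dynamic programming finds one in time $\OO(m^2n)$ \cite{Vit}. The dependence on $m$ is studied in \cite{CFR,BT}. The shortest paths hypothesis behind a lower bound in \cite{BT} has since been refuted \cite{AV}. These questions concern the cost per observation. As for $n$, compression helps on finite alphabets \cite{Lif}, and parallel scans reduce the depth but not the work \cite{Has}.

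Closest to our aim is the temporally abstracted Viterbi algorithm of Chatterjee and Russell \cite{CR}, which extends coarse-to-fine dynamic programming \cite{Rap}. It is exact and discards long stretches of the trellis. Its bounds are computed from the data under the given model, and its speed is assessed by experiments. Parametric inference \cite{PS} treats all parameter values at once, at a polynomial cost whose degree grows with the number of parameters. For two states, decoding is a problem on maximum-scoring segment sets \cite{Csu}.

\subsection{Segmentation from stored summaries}

M\"osching, Li and Munk \cite{MLM} introduced QATS, which combines ternary segmentation with optimistic search \cite{Kov}. From cumulative log-densities it returns a path with $s$ segments in time $\OO(sm^3\log n)$. This path need not maximize $\Lambda_n$, and the analysis of its accuracy covers two states and noiseless data.

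Our storage scheme is assembled from known ideas. Convex hulls of cumulative sums handle all parameters of an exponential family at once in online change point detection \cite{Rom,Ward}. Maximum-sum segments in a range, with an offset chosen at query time, can be indexed in near-linear space \cite{Kop}. What is new here is the reduction of exact decoding with any number of states to few such queries.

\subsection{Our contribution}

Consider the model simulated in \cite{MLM}: Gaussian emissions with a common variance, and the \emph{symmetric} transition matrix $p_{ii}=1-p$, $p_{ij}=p/(m-1)$. Its expected number of segments is $s=1+(n-1)p$. We store the data in time $\OO(n\log n)$, or $\OO(n+s\log^3n)$ in expectation, without knowing $m$, $p$, the means or the variance. We then compute the exact Viterbi path in expected time
\[
\OO\bigl(sm^3(m^2+\log n)\log n\bigr),
\]
with an absolute constant (Corollary~\ref{cor}). For fixed $m$, this is the complexity of QATS times $\log n$. To our knowledge, it is the first exact decoder for more than two states with such a guarantee. It rests on three observations.

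\noindent 1) \emph{Few switches per phase.} Until the leading state is overtaken, or is clearly outscored on some interval, optimal paths need switch only once. The Viterbi recursion can cross such a \emph{phase} in one step.

\noindent 2) \emph{Planar queries.} The end of a phase and the best switches within it are found by extreme point queries on convex polygons that do not depend on the parameters.

\noindent 3) \emph{Phases cost information.} There is a betting strategy that gains on the Viterbi scores in every phase. The number of phases is therefore controlled by the entropy of the hidden chain, however weak the signal.

Section~\ref{sec:proc} describes the procedure. Section~\ref{sec:theory} bounds its running time on arbitrary and on random data, treats general transition matrices and emission families, and gives the lower bounds. Longer proofs are in the appendix.

\section{Description of the procedure}\label{sec:proc}

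\subsection{Linearization}

Define scores and switching costs by
\[
g_j(t):=\log f_j(y_t)+\log p_{jj},\qquad G_j(a,b):=\sum_{t\in(a,b]}g_j(t),\qquad c_{ij}:=\log\frac{p_{jj}}{p_{ij}}.
\]
Then $c_{jj}=0$, and step $t\ge2$ adds $g_{x_t}(t)-c_{x_{t-1}x_t}$ to the log-likelihood of $x$. Let $V_j(t)$ be the maximum of $\log\Lambda_t(x)$ over paths with $x_t=j$. Let $\lambda$ and $\bl$ be the smallest and the largest finite value of $c_{ij}$, $i\ne j$, and put
\[
\gamma:=2\lambda-\bl,\qquad \rho:=e^{-\gamma}.
\]

\begin{Assumption}\label{as1}
(i) All $p_{ij}$ are positive, and $\gamma>0$.

\noindent (ii) There is a real function $T$, known when the data are stored, such that every $\log(f_i/f_j)$ is an affine function of $T$.
\end{Assumption}

Note that $\gamma\le\lambda$. For the symmetric matrix, $\gamma=\lambda=\bl$ and $\rho=p/((m-1)(1-p))$. If the off-diagonal entries lie in $[p/C,p]$ and the diagonal entries are at least $1/2$, then $\rho\le4Cp$.

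Part (ii) holds simultaneously for all members of a one-parameter exponential family. For instance, $T(y)=y$ serves for all Poisson emissions, and for all Gaussian emissions with a common variance. One may also store a separate $T$ for each pair of states. Taking $T=\log(f_i/f_j)$ then covers arbitrary known densities, at $\OO(m^2)$ times the storage cost.

\subsection{Data storage}

For $t\in0\col n$ let $S(t):=\sum_{u\le t}T(y_u)$ and $P(t):=(t,S(t))\in\R^2$. Build a balanced binary tree on $0\col n$. At a node $v$ with interval $I_v$, store the polygons
\[
\HH_v:=\conv\{P(t):t\in I_v\},\qquad \KK_v:=\conv\{P(t)-P(\tau):\tau,t\in I_v,\ \tau\le t\}.
\]
We call this structure the \emph{index} of $T$.

\begin{Lemma}\label{lem:index}
The index can be built in time and space $\OO(n\log n)$. For any $\alpha,\beta,z\in\R$ and $D(t):=\alpha t+\beta S(t)$, it finds each of the following in time $\OO(\log n)$:
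\begin{enumerate}
\item[(a)] a maximizer of $D$ on a given interval;
\item[(b)] the first $t>a$ with $D(t)-D(a)>z$, for a given $a$;
\item[(c)] the first $t>a$ with $\max_{\tau\in a\col t}(D(t)-D(\tau))>z$, for a given $a$ and $z\ge0$.
\end{enumerate}
If the observations are independent, and identically distributed on each of $s^o$ intervals that partition $1\col n$, the expected time and space are $\OO(n+s^o\log^3n)$.
\end{Lemma}

\subsection{Phases}

Fix $h\in[0,\gamma]$. Suppose the values $V_j(a)$ are known at a time $a<n$. Choose a \emph{leader} $r$ that maximizes $V_j(a)$. There is an \emph{alarm} at time $t>a$ if, for some $j\ne r$, one of the following holds:
\begin{align}
V_j(a)+G_j(a,t)&>V_r(a)+G_r(a,t)+h,\label{A1}\\
G_j(\tau,t)&>G_r(\tau,t)+\gamma-h\quad\text{for some }\tau\in a\col(t-1).\label{A2}
\end{align}
Condition \eqref{A2} is Page's CUSUM rule \cite{Page}. The \emph{phase} that starts at $a$ ends at the time $b$ of the first alarm, or at $b=n$ if there is none.

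\begin{Lemma}\label{lem:phase}
Under Assumption~\ref{as1}(i), for every state $j$,
\begin{equation}\label{upd}
V_j(b)=\max\Bigl\{V_j(a)+G_j(a,b),\ \max_{i\ne j,\ a\le\tau<b}\bigl[V_i(a)+G_i(a,\tau)-c_{ij}+G_j(\tau,b)\bigr]\Bigr\}.
\end{equation}
\end{Lemma}

\begin{proof}
The right side is the best score among paths with at most one switch in $a\col(b-1)$. Take a path that attains $V_j(b)$ with the fewest such switches, and suppose it has at least two. Let the first two be $i\to k$ at $\tau$ and $k\to l$ at $\tau'$. Since $\tau<\tau'<b$, no alarm has occurred by time $\tau'$. Hence
\[
V_i(a)+G_i(a,\tau)\le V_r(a)+G_r(a,\tau)+h,\qquad G_k(\tau,\tau')\le G_r(\tau,\tau')+\gamma-h.
\]
The score of the path up to $\tau'$, less the cost of the second switch, is therefore at most
\[
V_r(a)+G_r(a,\tau')+\gamma-2\lambda\ \le\ V_r(a)+G_r(a,\tau')-c_{rl}.
\]
The right side is achieved by reaching $r$ optimally at time $a$, staying there until $\tau'$, and continuing in $l$. This gives an optimal path with fewer switches in $a\col(b-1)$, a contradiction.
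\end{proof}

\subsection{Complete algorithm}

The procedure, which we call \emph{Skip-Viterbi}, has four steps.
\begin{enumerate}
\item[(0)] Set $a\leftarrow1$ and $V_j(1)\leftarrow\log(\pi_jf_j(y_1))$.
\item[(1)] Choose a leader $r$. Find the end $b$ of the phase by one query (b) and one query (c) for each $j\ne r$.
\item[(2)] Evaluate \eqref{upd} by one query (a) for each pair $i\ne j$. Record a maximizing term for each $j$. If $b<n$, set $a\leftarrow b$ and return to (1).
\item[(3)] Start from a maximizer of $V_j(n)$ and follow the records backwards.
\end{enumerate}
Only differences between the $V_j$ matter, so in step (2) we subtract $G_r(a,b)$ from all of them. Every quantity is then built from differences $G_i-G_j$. By Assumption~\ref{as1}(ii), these are increments of functions $\alpha t+\beta S(t)$.

\subsection{Computational complexity}

Let $N$ be the number of phases. Lemmas~\ref{lem:index} and~\ref{lem:phase} give the following.

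\begin{Theorem}\label{thm:exact}
For all data and every model satisfying Assumption~\ref{as1}, Skip-Viterbi returns a Viterbi path in time $\OO(Nm^2\log n)$. This path has at most $N$ switches.
\end{Theorem}

\section{Theoretical analysis}\label{sec:theory}

The output is always exact. Assumptions on the data enter only through the running time.

\subsection{Arbitrary data}

Let $x^*$ maximize $\sum_{t}g_{x_t}(t)-(\gamma/10)\cdot\#\{\text{switches of }x\}$, and let $s^*$ be its number of segments. For the symmetric matrix and uniform $\pi$, this is a Viterbi path at one tenth of the switching cost.

\begin{Theorem}\label{thm:worst}
Under Assumption~\ref{as1} and with $h=\gamma/2$, we have $N\le34\,m(\bl/\gamma)s^*$ for all data. For the symmetric matrix, the running time is thus $\OO(s^*m^3\log n)$.
\end{Theorem}

\subsection{Random data}

With weak signals, the lead can change hands many times while the hidden state stays put, and $s^*$ can be much larger than the true number of segments. Our main result shows that a constant $h$ keeps the number of phases small nonetheless. Write $\Pi(x):=\pi_{x_1}\prod_{t=2}^np_{x_{t-1}x_t}$.

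\begin{Theorem}\label{thm:main}
Let Assumption~\ref{as1} hold with $\gamma\ge4$, and take $h=4$. Fix a path $x^o$ and $\vartheta\in[1/2,1]$. Let $Y$ be any process with
\begin{equation}\label{central}
\E\Bigl[\bigl(f_j(Y_t)/f_{x^o_t}(Y_t)\bigr)^{\vartheta}\,\Big|\,Y_1,\ldots,Y_{t-1}\Bigr]\le1\qquad\text{for all }j\text{ and }t.
\end{equation}
Then for every $z\ge0$, with probability at least $1-e^{-z}$,
\[
N\le1+20m\Bigl(\log\frac1{\Pi(x^o)}+Cm^3n\rho^{\vartheta}+2\log m+z\Bigr),
\]
where $C$ is an absolute constant.
\end{Theorem}

Inequality \eqref{central} is a conditional form of the central condition of \cite{vE}. If the data come from the model, it holds with $\vartheta=1$ given $X=x^o$.

\begin{Corollary}\label{cor}
In the setting of Theorem~\ref{thm:main}, let the data be generated by the model, and let $\mathrm{Ent}(X)$ be the entropy of $(X_1,\ldots,X_n)$. Then
\[
\E N=\OO\bigl(m\,\mathrm{Ent}(X)+m^4n\rho+m\log m\bigr).
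\]
For the symmetric matrix with any $p\in(0,1)$, and $s=1+(n-1)p$, a Viterbi path can be computed in expected time $\OO(sm^3(m^2+\log n)\log n)$. The constants do not depend on the emission densities.
\end{Corollary}

\begin{proof}
Condition on $X$ and integrate over $z$ to get the first bound. For the second, run the ordinary Viterbi algorithm if $p>1/60$, since then $n=\OO(s)$. Otherwise $\gamma\ge4$ and $\rho\le4p/m$, while $\mathrm{Ent}(X)\le\log m+(n-1)p\log(em/p)=\OO(s\log(mn))$.
\end{proof}

\begin{Example}[Misspecification]
Let $f_j$ be the $\mathcal N(\mu_j,\sigma^2)$ density. Suppose that in truth $Y_t=\mu^o_{x^o_t}+e_t$, where $e_t$ given the past is centered and sub-Gaussian with variance proxy $\sigma^2$. With $k=x^o_t$ and $\Delta=\mu_j-\mu_k$, the logarithm of the left side of \eqref{central} is at most
$\vartheta\sigma^{-2}\bigl(\Delta(\mu^o_k-\mu_k)-(1-\vartheta)\Delta^2/2\bigr)$.
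So \eqref{central} holds whenever
\[
|\mu_k-\mu_k^o|\le\tfrac12(1-\vartheta)\min_{j\ne k}|\mu_j-\mu_k|\qquad\text{for all }k.
\]
For $\vartheta=1-1/\log n$ we have $n\rho^\vartheta\le e(n\rho+1)$, so errors of this relative size are harmless. A union bound covers $n^{\OO(1)}$ such models at once with $z=\OO(\log n)$. The parameters may therefore be estimated from the same data and rounded to a grid.
\end{Example}

\subsection{General transition matrices and emission families}\label{sec:general}

If the emission laws are separated, both parts of Assumption~\ref{as1} can be dropped.

\begin{Assumption}\label{as2}
The emission densities belong to a known family $\{f_\xi:\xi\in\Xi\}$ with $\Xi\subset\R^q$ bounded. There are a function $\Phi\ge0$ and constants $c_0,C_0>0$ such that, for all $\xi,\xi'\in\Xi$,
\[
|\log f_\xi-\log f_{\xi'}|\le\|\xi-\xi'\|\,\Phi,\qquad\int e^{c_0\Phi}f_\xi\,d\mu\le C_0.
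\]
\end{Assumption}

This covers, on compact sets of nondegenerate parameters, multivariate Gaussian laws with unknown means and covariances, $t$-distributions and categorical laws.

Fix a separation level $I\in(0,1]$. Choose $\delta\in(0,1]$ with $C_0^\delta\le e^I$, and set
\[
\kappa:=1/\log n,\qquad\iota:=\kappa I/4,\qquad\varepsilon:=\kappa c_0\delta/12.
\]
Form an $\varepsilon$-net by picking one point of $\Xi$ in each cell that it meets of a grid with cell diameter $\varepsilon$. For each pair $\zeta,\zeta'$ of net points, build the index of
\[
T_{\zeta\zeta'}:=\log(f_\zeta/f_{\zeta'})+2\varepsilon\Phi .
\]
Also keep the data and the number $M:=1+\mathrm{diam}(\Xi)\max_t\Phi(y_t)$. This takes time $\OO(n\log^{2q+1}n)$.

Now let a model be given, with densities $f_j=f_{\xi_j}$ and an irreducible transition matrix. If some exit probability $1-p_{ii}$ exceeds $\iota/2$, run the ordinary Viterbi algorithm. Otherwise $\lambda>0$ and $|\log(p_{jj}/p_{kk})|\le\iota$. Let $\zeta_j$ be the net point in the cell of $\xi_j$. Then
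\begin{equation}\label{ujk}
u_{jk}(t):=T_{\zeta_j\zeta_k}(y_t)+2\iota\ \ge\ g_j(t)-g_k(t)+\iota .
\end{equation}
Call $(a,b]$ \emph{quiet for $k$} if, for every $j\ne k$, the sum of $u_{jk}$ over every subinterval is at most $\lambda$. Put $W:=2m+\lceil2m(M+\bl)/\iota\rceil$.

\begin{Lemma}\label{lem:quiet}
If $(a,b]$ is quiet for $k$ and $b-a\ge2W$, then every Viterbi path equals $k$ on the \emph{core} $(a+W)\col(b-W+1)$.
\end{Lemma}

Quiet intervals thus act like the barriers used to construct infinite Viterbi paths \cite{CaR,LK}, and the index can find them. Starting from $a=0$, use $m(m-1)$ queries (c) to find the largest $b\in a\col n$ such that $(a,b]$ is quiet for some state. Then set $a\leftarrow b+1$ and repeat while $a<n$. Finally, run the Viterbi recursion with the state fixed on each core. A core adds the same amount to all remaining paths, so it is crossed in one step.

\begin{Theorem}\label{thm:general}
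Under Assumption~\ref{as2}, this procedure returns a Viterbi path for all data and all irreducible transition matrices.

Suppose that the $Y_t$ are independent with densities $f^o_{x^o_t}$, where $x^o$ has $s^o$ segments, $f^o_j=f_{\xi^o_j}$, and $\int(f^o_if^o_j)^{1/2}d\mu\le e^{-I}$ for $i\ne j$. Let $\Theta$ consist of all models with $\max_j\|\xi_j-\xi_j^o\|\le\varepsilon$ and with an irreducible transition matrix whose exit probabilities are at most $p$ and whose nonzero entries are at least $p_*$. Then
\[
\E\sup_{\Theta}\,(\text{running time})=\OO\bigl(m^3(s^o+m+mnp)\,\log n\,\log(n/p_*)\bigr).
\]
The constant depends only on $I$ and the family.
\end{Theorem}

For data from such an HMM, $\E s^o\le1+np$. If $p_*\ge n^{-\OO(1)}$, the expected time is therefore $\OO(m^4(1+np)\log^2n)$.

\subsection{Lower bounds}

The first bound explains why more than cumulative sums must be stored. In its setting, cumulative log-likelihood ratios are affine in $(t,S(t))$, and the decisions of QATS depend on the data only through them.

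\begin{Theorem}\label{thm:sums}
Let $m=2$, let $\pi$ be uniform, let $f_i$ be the $\mathcal N(i,1)$ density, and let $p_{12}=p_{21}=p=n^{-\nu}$ with fixed $\nu\in(0,1/2)$. Consider a randomized algorithm that sees $S(t)=Y_1+\dots+Y_t$ at only $o(n/\log^2n)$ adaptively chosen times $t$. On data from the model, it returns the Viterbi path with probability at most $1/2+o(1)$.
\end{Theorem}

In the same model, Skip-Viterbi takes expected time $\OO(n^{1-\nu}\log^2n)$.

The second bound shows that $s^*$ in Theorem~\ref{thm:worst} cannot be replaced by the number $\hat s$ of segments of the output. The Orthogonal Vectors problem asks whether two sets of $L$ vectors in $\{0,1\}^d$ contain an orthogonal pair, one from each set. Williams \cite{Wil} proved that the Strong Exponential Time Hypothesis fails if, for some $\epsilon'>0$ and every constant $c$, the case $d=c\log L$ can be solved in time $\OO(L^{2-\epsilon'})$.

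\begin{Theorem}\label{thm:ov}
Let $C\ge1$ and $\epsilon\in(0,1)$. Suppose that a word RAM can preprocess any integer data in time $\OO(n^C)$ and then return a Viterbi path in time $\OO((m\hat s)^Cn^{1-\epsilon})$, for every model with unit-variance Gaussian emissions, uniform $\pi$ and a symmetric matrix specified by $\lambda>0$. Then the Strong Exponential Time Hypothesis fails. It suffices to allow data, means and $\lambda$ that are rationals with $\OO(\log n)$ bits.
\end{Theorem}

\section{Discussion}

For HMMs with rare changes, polylogarithmic time per segment is compatible with exact maximization of the likelihood. The first pass is still at least linear, so the gain arises when stored data are decoded repeatedly. We have not optimized constants or run experiments.

Some cases remain open. The bounds that are uniform in the signal strength need Assumption~\ref{as1}, while Theorem~\ref{thm:general} needs separation. Models that have both forbidden transitions and states with equal emission laws are covered by neither. Theorem~\ref{thm:ov} uses a logarithmic number of states, so it leaves room for a worst-case bound in terms of $\hat s$ when $m$ is fixed.

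\appendix

\section{Proof of Lemma~\ref{lem:index}}

\emph{Construction.} If $v$ has left child $v'$ and right child $v''$, then
\[
\HH_v=\conv(\HH_{v'}\cup\HH_{v''}),\qquad\KK_v=\conv\bigl(\KK_{v'}\cup\KK_{v''}\cup(\HH_{v''}+(-\HH_{v'}))\bigr).
\]
Minkowski sums and hulls of unions of convex polygons take time linear in the number of vertices. The vertices of $\HH_v$, and those of $\KK_v$, have at most $|I_v|$ distinct abscissae. So each polygon has at most $2|I_v|$ vertices, and the total is $\OO(n\log n)$.

\emph{Queries.} The maximum and minimum of $D$ on $I_v$, and its largest rise $\max_{\tau\le t}(D(t)-D(\tau))$ within $I_v$, are extreme values of a linear form on $\HH_v$ or $\KK_v$. Each is found by locating $-\alpha/\beta$ in a sorted list of edge slopes; the case $\beta=0$ is immediate. We use fractional cascading \cite{CG}: after linear preprocessing of sorted lists of total length $F$ at the nodes of a binary tree, one key can be located in the lists of any $k$ connected nodes, explored one neighbor at a time, in time $\OO(k+\log F)$.

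An interval is a disjoint union of $\OO(\log n)$ node intervals, which gives (a). For (b) and (c), scan the nodes covering $(a,n]$ from left to right, keeping the minimum $D_{\min}$ of $D$ over $a$ and the nodes passed. Stop at the first node whose maximum exceeds $D(a)+z$ in case (b). In case (c), stop at the first node whose largest rise exceeds $z$ or whose maximum exceeds $D_{\min}+z$. That node contains the answer, and we descend into it by the same test. The visited nodes and their ancestors form a connected set of size $\OO(\log n)$.

\emph{Expected size.} By Sparre Andersen's theorem \cite{SA}, the concave majorant of a random walk with $\ell$ i.i.d.\ continuous steps has $\sum_{k\le\ell}1/k$ edges in expectation. For any step law this is an upper bound, by Fatou's lemma, because vertices survive small perturbations. Let $\ell=|I_v|$, and let the steps within $I_v$ form $\sigma_v\ge1$ i.i.d.\ stretches. A vertex of $\HH_v$ is a vertex of the hull of one stretch, so their expected number is $\OO(\sigma_v\log2\ell)$.

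The polygon $\KK_v$ has $\OO(\sqrt\ell)$ vertices with abscissa at most $\sqrt\ell$. Each other vertex is a vertex of $\HH_{u''}+(-\HH_{u'})$ for one of the $\OO(\sqrt\ell)$ nodes $u$ of the subtree with $|I_u|>\sqrt\ell$. Such a sum has at most as many vertices as its two terms together. So $\KK_v$ has $\OO(\sqrt\ell\log2\ell+(\sigma_v-1)\log^22\ell)$ vertices in expectation. On each level of the tree, $\sum_v(\sigma_v-1)\le s^o$. Summing over the levels gives $\OO(n+s^o\log^3n)$. \qed

\section{Proof of Theorem~\ref{thm:worst}}

Put $\delta=\gamma/10$. Let $(u,v]$ be a segment of $x^*$ with state $k$, and write $d_j=G_j-G_k$. Replacing $k$ by $j$ on a subinterval adds at most two switches. Therefore
\begin{equation}\label{rise}
d_j(\tau,t)\le2\delta\qquad\text{for all }j\text{ and }u\le\tau\le t\le v.
\end{equation}
Consider a phase with $u\le a<b\le v$ and leader $r$ that ends in an alarm. Either type of alarm gives $j$ and $\tau\in a\col(b-1)$ with $d_j(\tau,b)-d_r(\tau,b)>5\delta$; for \eqref{A1}, use $V_j(a)\le V_r(a)$. By \eqref{rise}, $d_r(\tau,b)<-3\delta$.

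Fix $r$, and let $a_1<\dots<a_K$ be the starting times of these phases with leader $r$. Put $F(t)=\max_jV_j(t)-G_k(0,t)$. We claim that $F(a_{i+3})\le F(a_i)-\delta$. Take a path that attains $V_r(a_{i+3})$, and let $l$ be its number of switches in $a_i\col(a_{i+3}-1)$.

If $l\ge1$, then \eqref{rise} and $\lambda\ge10\delta$ give $F(a_{i+3})-F(a_i)\le2\delta(l+1)-10\delta l\le-6\delta$. If $l=0$, this difference is at most $d_r(a_i,a_{i+3})$. The interval $(a_i,a_{i+3}]$ splits into three parts with $d_r<-3\delta$ and at most four parts with $d_r\le2\delta$, so $d_r(a_i,a_{i+3})<-\delta$. This proves the claim.

On the other hand, moving from $r$ to $k$ at time $a_1$ shows that $F(t)\ge F(a_1)-\bl$ for $t\in a_1\col v$. Hence $\lfloor(K-1)/3\rfloor\delta\le\bl$, and $K\le30\bl/\gamma+3\le33\bl/\gamma$.

Sum over $r$ and over the segments of $x^*$. The phases not counted are the last one and at most $s^*-1$ phases with a switch of $x^*$ strictly between $a$ and $b$. Thus $N\le s^*(33m\bl/\gamma+1)$. \qed

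\section{Proof of Theorem~\ref{thm:main}}

Divide all densities at time $t$ by $f_{x^o_t}(Y_t)$. This changes neither leaders nor alarms, and we keep the notation $g,G,V$. Let $\mathcal F_t=\sigma(Y_1,\ldots,Y_t)$ and
\[
L_j(\tau,t):=e^{\vartheta G_j(\tau,t)},\qquad Z(t):=\sum_je^{\vartheta V_j(t)/2}.
\]
By \eqref{central}, $\E[L_j(t,t+1)\mid\mathcal F_t]\le1$. The path $x^o$ now has score at least $\log\Pi(x^o)$ at every time, so
\begin{equation}\label{Zlow}
Z(t)^2\ge\Pi(x^o)^\vartheta\ge\Pi(x^o).
\end{equation}
For a phase that starts at $a$, define weights $w_j:=e^{\vartheta V_j(a)/2}/Z(a)$ and, for $t\ge a$,
\[
Q(t):=\sum_jw_jL_j(a,t),\qquad R(t):=\sum_j\sum_{i\ne j}\sum_{\tau=a}^{t-1}w_iL_i(a,\tau)L_j(\tau,t).
\]
The weights sum to one, and the leader has the largest, so $w_r\ge1/m$. Square-root weights of this kind appear in Fernholz's diversity-weighted portfolios \cite{Fer}, and $R$ is a statistic of Shiryaev--Roberts type. Put
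\[
\eta:=\frac1{20m},\qquad C:=2(e^4+1)^2,\qquad\omega:=Cm^2\rho^\vartheta.
\]

\begin{Lemma}\label{lem:gain}
If the phase ends in an alarm at time $b$, then
\[
Z(b)^2\le(1-\eta)\bigl(Q(b)+\omega R(b)\bigr)Z(a)^2.
\]
\end{Lemma}

\begin{proof}
Write $L_j=L_j(a,b)$, $Q=Q(b)$ and $R=R(b)=\sum_jR_j$, where $R_j$ is the $j$th term of the outer sum. By \eqref{upd}, $c_{ij}\ge\gamma$ and $w_i\le\sqrt{w_i}$,
\[
e^{\vartheta V_j(b)/2}/Z(a)\le w_j\sqrt{L_j}+\sqrt{\rho^\vartheta R_j}.
\]
Summing over $j$ and using the Cauchy--Schwarz inequality, we get
\[
Z(b)/Z(a)\le A+B,\qquad A:=\sum_jw_j\sqrt{L_j},\qquad B:=\sqrt{m\rho^\vartheta R}.
\]

\emph{Case 1: \eqref{A1} holds at $b$ for some $j$.} The numbers $w'_l:=w_l\sqrt{L_l}/A$ sum to one. Since $e^{\vartheta h/2}\ge e$, we have $w_j>0$ and $w'_j\ge2w'_r$. Moreover,
\[
\frac Q{A^2}=\sum_{l:\,w_l>0}\frac{(w_l')^2}{w_l}=1+\sum_{l:\,w_l>0}\frac{(w'_l-w_l)^2}{w_l}.
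\]
If $w'_r\le2w_r/3$, the term $l=r$ of the last sum is at least $w_r/9$. Otherwise $w'_j-w_j\ge4w_r/3-w_r=w_r/3$, and the term $l=j$ is at least $w_r/9$. In both cases $Q/A^2\ge1+1/(9m)$, which gives $A^2\le(1-2\eta)Q$. Therefore
\[
(A+B)^2\le(1+\eta)A^2+(1+1/\eta)B^2\le(1-\eta)Q+21m^2\rho^\vartheta R.
\]

\emph{Case 2: \eqref{A1} fails at $b$ for all $j$.} Then $A\le me^2w_r\sqrt{L_r}$. Also \eqref{A2} holds for some $j$ and $\tau$, and the corresponding term with $i=r$ shows that $R\ge w_rL_re^{\vartheta(\gamma-4)}$. Hence $A^2\le e^8m^2\rho^\vartheta R$, and
\[
(A+B)^2\le(e^4+1)^2m^2\rho^\vartheta R.
\]
Since $1-\eta\ge1/2$, the assertion follows in both cases.
\end{proof}

We now chain the phases together. Within a phase,
\[
\E[Q(t+1)\mid\mathcal F_t]\le Q(t),\qquad\E[R(t+1)\mid\mathcal F_t]\le R(t)+(m-1)Q(t).
\]
So $U:=Q+\omega R$ satisfies $U(a)=1$ and $\E[U(t+1)\mid\mathcal F_t]\le e^{\omega m}U(t)$. Define $\mathcal M(1):=Z(1)^2/m^2$ and, phase by phase,
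\[
\mathcal M(t):=\mathcal M(a)\,U(t)\,e^{-\omega m(t-a)},\qquad t\in(a,b].
\]
Alarms are stopping times, so the start and the weights of the phase containing step $t+1$ are $\mathcal F_t$-measurable. Thus $\mathcal M$ is a nonnegative supermartingale. By Cauchy--Schwarz and \eqref{central}, $\E\mathcal M(1)\le m^{-1}\sum_j\pi_j^\vartheta\le1$. Ville's maximal inequality gives $\max_t\mathcal M(t)\le e^z$ with probability at least $1-e^{-z}$.

The first $N-1$ phases end in alarms. If $a$ is the start of the last phase, then \eqref{Zlow} and Lemma~\ref{lem:gain} yield
\[
\Pi(x^o)\le Z(a)^2\le m^2e^{-\eta(N-1)}e^{\omega mn}\mathcal M(a).
\]
Taking logarithms proves the theorem. \qed

\section{Proofs for Section~\ref{sec:general}}

\begin{proof}[Proof of Lemma~\ref{lem:quiet}]
Let $x$ be a Viterbi path that avoids $k$ on an interval $J\subset(a,b]$ of length $\ell$. Let $G$ be the sum of $g_k$ over $J$. If $x$ has $l$ constant pieces on $J$, then by \eqref{ujk} its score there, including the $l-1$ internal switches, is at most
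\begin{equation}\label{avoid}
G+l\lambda-\iota\ell-(l-1)\lambda=G+\lambda-\iota\ell.
\end{equation}
If $x$ equals $k$ just before and just after $J$, it pays at least $2\lambda$ more, and staying in $k$ would be strictly better. So the times in $(a,b]$ at which $x=k$ form an interval.

Next suppose that $\ell\ge W$. Keep the states at both ends of $J$, connect each of them with $k$ by at most $m-1$ allowed transitions, and stay in $k$ in between. This is possible by irreducibility. As $|g_i(t)-g_j(t)|\le M$, the new score on $J$ is at least $G-2(m-1)(M+\bl)$. This exceeds \eqref{avoid}, a contradiction. Hence $x$ visits $k$ among the first $W$ and among the last $W$ times of $(a,b]$, and equals $k$ in between.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Correctness follows from Lemma~\ref{lem:quiet}. If the ordinary algorithm is used, then $p>\iota/2$, and its cost is $\OO(m^2n)=\OO(m^2np\log n)$. Otherwise, let $K$ be the number of quiet intervals found. The recursion makes at most $2W+1$ steps for each, so the running time is $\OO(Km^2(W+\log n))$. It is also always $\OO(m^2n\log n)$.

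For the models of $\Theta$ treated in this way, $\lambda\ge\log(1/(2p))$ and $\|\zeta_j-\xi_j^o\|\le2\varepsilon$. Hence
\[
u_{jk}(t)\le u^o_{jk}(t):=\log(f^o_j/f^o_k)(Y_t)+6\varepsilon\Phi(Y_t)+2\iota,
\]
and the right side does not depend on the model. Let $k=x^o_t$ and $j\ne k$. H\"older's inequality with weights $1-3\kappa/2$, $\kappa$ and $\kappa/2$ gives
\begin{align*}
\E e^{(1-\kappa)u^o_{jk}(t)}&\le e^{2\iota}\int(f^o_j)^{1-\kappa}(f^o_k)^{\kappa}e^{6\varepsilon\Phi}\,d\mu\\
&\le e^{2\iota}\Bigl(\int(f^o_jf^o_k)^{1/2}d\mu\Bigr)^{\kappa}\Bigl(\int e^{\delta c_0\Phi}f^o_k\,d\mu\Bigr)^{\kappa/2}\le e^{2\iota-\kappa I+\kappa I/2}=1.
\end{align*}
The last integral was bounded by $C_0^\delta\le e^I$ using Jensen's inequality.

Call $t$ \emph{bad} if, for $k=x^o_t$ and some $j\ne k$, the sum of $u^o_{jk}$ exceeds $\log(1/(2p))$ on an interval that starts at $t$ and lies in one segment of $x^o$. By Ville's inequality, this has probability at most $m(2p)^{1-\kappa}\le em(2p+1/n)$.

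Each quiet interval $(a,b]$ found with $b<n$ gives an interval $(a,b+1]$ that is quiet for no state, and these intervals are disjoint. At most $s^o-1$ of them meet two segments of $x^o$. Each of the others contains a bad time. Consequently,
\[
\E\sup_\Theta K\le s^o+em(2np+1).
\]
Finally, $\bl\le\log(1/p_*)$, and $\max_t\Phi(Y_t)\le3c_0^{-1}\log n$ outside an event of probability at most $C_0n^{-2}$. Outside that event, $W=\OO(m\log n\log(n/p_*))$. The event itself contributes $\OO(m^2)$ to the expected time.
\end{proof}

\section{Proofs of the lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:sums}]
We plant a short segment while changing only a few cumulative sums. Let $\bar q=o(n/\log^2n)$ bound the number of values seen, and put $\ell=\lceil8\log n\rceil$. Choose integers $w\le\log^3n$ with $\ell^2=o(w)$ and $\bar qw=o(n)$. Let $J$ be chosen uniformly, independently of everything else, among $B=\lfloor n/w\rfloor$ disjoint intervals of length $w$. Let $J_0$ consist of positions $2,\ldots,\ell+1$ of $J$. Obtain $X'$ from $X$ by exchanging the two states on $J_0$, and set
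\[
Y'_t:=Y_t+X'_t-X_t-\frac{1_{[t\in J]}}w\sum_u(X'_u-X_u).
\]

\emph{The laws of $Y$ and $Y'$ are close.} The switch indicators of $X$ are i.i.d.\ Bernoulli$(p)$ and independent of $X_1$. The path $X'$ flips two of them, both inside $J$. So the density of the law of $X'$ with respect to that of $X$ is an average of $B$ independent variables with mean one and second moment at most $p^{-2}$. The total variation distance is at most $(Bp^2)^{-1/2}=o(1)$. The last term in $Y'$ shifts the Gaussian noise by a vector of norm at most $\ell/\sqrt w=o(1)$. Hence the success probabilities on $Y$ and on $Y'$ differ by $o(1)$.

\emph{The outputs agree.} The cumulative sums of $Y$ and $Y'$ coincide outside $J$. On input $Y$, the algorithm looks into $J$ with probability at most $\bar q/B=o(1)$. Otherwise, with the same random bits, it gives the same output on both inputs.

\emph{The Viterbi paths differ.} The Viterbi path of $Y$ is almost surely unique. By Theorem~\ref{thm:exact} and Corollary~\ref{cor}, it has $\OO(np\log n)=o(B)$ switches in expectation. So with probability $1-o(1)$ it is constant on $J$, and so is $X$. A path that is constant on $J$ then disagrees with $X'$ on all of $J_0$ or on all of the next $\ell$ positions. Correcting it there raises its log-likelihood for $Y'$ by at least $\ell/2-2\lambda+o_P(\ell)$. This is positive with probability $1-o(1)$, since $2\lambda\le\log n$.

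The two success probabilities therefore add up to at most $1+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ov}]
Let $\mathcal A\subset\{0,1\}^d$, $K=100d^3$ and $\beta_r=K+5r$ for $r\in1\col d$. For each $a\in\mathcal A$, write down the block
\[
\beta_1+a_1,\ -\beta_1+a_1,\ \ldots,\ \beta_d+a_d,\ -\beta_d+a_d.
\]
The data consist of these blocks, with three zeros between blocks and at both ends. Given $b\in\{0,1\}^d$, take $m=2d+1$ states with means $0$, $\beta_r-b_r$ and $-\beta_r$, and the switching cost
\[
\lambda=\frac1{2d+1}\Bigl(\sum_r\bigl(\beta_r^2-b_r/2\bigr)-\frac12\Bigr).
\]
We claim that the constant path with mean $0$ is the unique Viterbi path if no $a\in\mathcal A$ is orthogonal to $b$, and is not a Viterbi path otherwise.

Relative to mean $0$, a mean $\mu$ gains $\mu y-\mu^2/2$ at an observation $y$. All nonzero means and observations have absolute value in $[K,K+6d]$. So each gain is at most $g:=(K+6d)^2/2$, and
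\[
\frac{dK^2}{2d+1}\le\lambda<g<\frac34K^2.
\]
A mean with the sign opposite to $y$ loses at least $3K^2/2>2\lambda$, and so do three nonzero means on three zeros. Replacing them by $0$ adds at most two switches. If one of three consecutive zeros already has mean $0$, giving mean $0$ to all three adds no switch. Thus a Viterbi path has mean $0$ at all zeros and never uses a wrong sign.

Signs alternate within a block. A maximal run of $k$ nonzero means therefore costs $(k+1)\lambda$. If $k<2d$, its net gain is at most $(2d-1)g-2d\lambda$. This is negative because $(1+6d/K)^2<4d^2/(4d^2-1)$. If $k=2d$, the best choice is the nearest mean at each position, namely $\beta_r-b_r$ and $-\beta_r$ for the $r$th pair. That pair gains $\beta_r^2-a_rb_r-b_r/2$, so the net gain of the block is $1/2-\langle a,b\rangle$. This proves the claim.

Now take two sets of $L$ vectors with $d=c\log L$. Split the first set into groups of $\lceil L^\delta\rceil$ vectors, where $\delta=1/(2C)$, and preprocess the data of each group. For every group and every $b$ in the second set, run the decoder for the time allowed when $\hat s=1$. An orthogonal pair exists exactly when some run fails to return the constant path with mean $0$. Up to logarithmic factors, the total time is $L^{3/2}+L^{2-\delta\epsilon}$. The exponent does not depend on $c$, so the result of \cite{Wil} applies.
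\end{proof}

\end{document}
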